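\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, latexsym}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\ \em}{\par\smallskip}
\newenvironment{prop}{\subsection{}\textbf{Proposition.}\ \em}{\par\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\ \em}{\par\smallskip}
\newenvironment{defn}{\subsection{}\textbf{Definition.}\ \em}{\par\smallskip}
\newenvironment{rem}{\subsection{}\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{pf}{\noindent\textbf{Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bofh}{\mathcal B(\mathcal H)}
\newcommand{\fofh}{\mathcal F(\mathcal H)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\CN}{property \textup{(CN)}}
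\newcommand{\CR}{property \textup{(CR)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Compatible off-diagonal corners via a separating vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livshits, MacDonald, Marcoux and Radjavi studied the Hilbert space operators $T$ for which $PT(I-P)$ and $(I-P)TP$ have the same norm, or the same rank, for every orthogonal projection $P$. We give short, elementary proofs of their three main theorems. One argument, valid for both conditions and in every dimension, shows that $I$, $T$, $T^*$ and $T^*T$ are linearly dependent, so that $T$ is an affine function of a hermitian or a unitary operator. As a complement, we use the Birman--Krein theorem to show that every reductive unitary operator satisfies the rank condition.
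\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $\cH$ is a non-zero, separable, complex Hilbert space and $\bofh$ is the algebra of bounded operators on it. Projections are always orthogonal, and $P^\perp = I-P$. The operators $PTP^\perp$ and $P^\perp TP$ are the \textbf{off-diagonal corners} of $T \in \bofh$ determined by $P$.

An operator is \textbf{reductive} if its two corners always vanish together, that is, if each of its invariant subspaces reduces it. Whether reductive operators must be normal is equivalent to the Invariant Subspace Problem~\cite{DPP}. Livshits, MacDonald, Marcoux and Radjavi~\cite{LMMR} introduced two stronger conditions for which the question can be answered. Related comparisons of the corners of normal operators are made by Bhatia and Choi~\cite{BC} and by Marcoux, Radjavi and Zhang~\cite{MRZ}.

\begin{defn}
An operator $T\in\bofh$ has the \textbf{common norm property}, or \CN, if $\|PTP^\perp\| = \|P^\perp TP\|$ for all projections $P$. It has the \textbf{common rank property}, or \CR, if $\rank PTP^\perp = \rank P^\perp TP$ for all projections $P$.
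\end{defn}

There are three main theorems in~\cite{LMMR}, numbered 3.15, 4.13 and 5.8 there. In finite dimensions, each property characterizes the operators $\lambda I+\mu X$ with $X$ hermitian or unitary. In infinite dimensions the same description holds for \CN, except that a unitary $X$ must have its essential spectrum in a closed half-circle. Finally, in infinite dimensions \CR\ forces $T = \lambda I+\mu X$ with $X$ hermitian, or unitary and reductive. We prove all three in full. (See Theorems~\ref{thmfinite}, \ref{thmnorm} and~\ref{thmrank} below.)

The original proof in finite dimensions reduces to $4\times 4$ matrices, establishes invariance under M\"obius maps, and ends with an explicit determinant computation. (An unpublished alternative is mentioned in \cite[3.16]{LMMR}; we have not seen it.) The theorem on \CN\ relies in addition on the Weyl--von Neumann--Berg theorem, the theory of the essential numerical range, and a dilation theorem of Choi and Li~\cite{CL}. The theorem on \CR\ relies on Aupetit's theorem~\cite{Aup} and on the existence of invariant subspaces for finite-rank perturbations of hermitian and unitary operators. We know of no other published proofs.

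Our starting point is the observation of \cite[Proposition~5.4]{LMMR} that \CR\ makes $x$, $Tx$, $T^*x$, $T^*Tx$ linearly dependent for every vector $x$. There it yields a relation among $I$, $T$, $T^*$, $T^*T$ with a finite-rank error, and the hard work lies in removing that error. We add two points: \CN\ gives the same dependence, and the span of the four operators has a separating vector. Testing on that one vector gives an exact relation, which is the equation of a line or a circle. This step is linear algebra. To decide which unitary operators have \CN, we then need only the spectral theorem and the Fredholm alternative.

The paper ends with the converse of Theorem~\ref{thmrank}, which is left open in \cite[5.10]{LMMR}. That complement quotes a theorem from scattering theory, and none of the other proofs depends on it.

\subsection{}
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\fofh$ for the ideal of finite-rank operators, $\sigma_e(T)$ for the essential spectrum of $T$, and $\bbT$ for the unit circle. An operator is \textbf{algebraic} if some non-zero polynomial annihilates it. A vector $x$ is \textbf{separating} for a linear space $\cS$ of operators if $F \in \cS$ and $Fx=0$ imply $F=0$. Item numbers in~\cite{LMMR} refer to its arXiv version.

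\section{Preliminary results}

\subsection{}\label{basic}
The adjoint of $PTP^\perp$ is $P^\perp T^*P$, so the two properties amount to comparing $P^\perp TP$ with $P^\perp T^*P$. In particular, hermitian operators have both. If $\mu\neq0$, then $\lambda I+\mu X$ has either property exactly when $X$ does, since its corners are $\mu$ times those of $X$.

For \CR, part (b) of the first lemma is taken from the proof of \cite[Proposition~5.4]{LMMR}. The two norm identities that extend it to \CN\ appear in \cite[Propositions~3.6 and~4.2]{LMMR}.

\begin{lem}\label{local}
Let $T\in\bofh$ have \CN\ or \CR. Then
\begin{enumerate}
\item[(a)] $T$ and $T^*$ have the same eigenvectors;
\item[(b)] for every $x\in\cH$, the vectors $x$, $Tx$, $T^*x$, $T^*Tx$ are linearly dependent.
\end{enumerate}
\end{lem}

\begin{pf}
(a) If $Q$ is the projection onto $\bbC x$, then $Q^\perp TQ=0$ if and only if $Q^\perp T^*Q=0$.

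(b) Let $x\ne0$, let $P$ be the projection onto $\cM=\spn\{x,Tx\}$, and put $C=P^\perp TP$ and $C'=P^\perp T^*P$. Since $Cx=0$, we have $\rank C\le1$. The four vectors lie in $\cM\oplus\ran C'$, so it suffices to show that $\rank C'\le1$. Under \CR\ this is immediate.

Assume \CN. If $e$ is a unit vector and $Q$ is the projection onto $\bbC e$, then
\[
\|Te\|^2=|\langle Te,e\rangle|^2+\|Q^\perp TQ\|^2
=|\langle T^*e,e\rangle|^2+\|Q^\perp T^*Q\|^2=\|T^*e\|^2 .
\]
Sum this over an orthonormal basis of $\cM$ and subtract $\|PTP\|_2^2=\|PT^*P\|_2^2$ to get $\|C\|_2=\|C'\|_2$. As $\rank C\le 1$,
\[
\|C'\|_2=\|C\|_2=\|C\|=\|C'\|.
\]
Hence $C'$ has at most one non-zero singular value.
\end{pf}

The next lemma is the key step. Its last paragraph is a standard argument from the theory of locally linearly dependent operators; compare \cite{Ami, Aup, BS}.

\begin{lem}\label{separating}
If $T$ and $T^*$ have the same eigenvectors, then $\cS=\spn\{I,T,T^*,T^*T\}$ has a separating vector.
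\end{lem}

\begin{pf}
\textsc{Case 1.} $T$ is algebraic.

If $Ty=\lambda y$, then $T^*y$ is a multiple of $y$, necessarily $\ol\lambda y$. So the finitely many eigenspaces of $T$ are reducing and mutually orthogonal. On the orthogonal complement of their sum, $T$ is algebraic and has no eigenvalue, so that complement is zero. Thus every member of $\cS$ acts as a scalar on each eigenspace, and any vector with a non-zero component in each eigenspace is separating.

\smallskip
\noindent\textsc{Case 2.} $T$ is not algebraic.

We first show that $\cS_0=\cS\cap\fofh$ has dimension at most one. No non-zero polynomial $p$ makes $p(T)$ of finite rank: otherwise $q(T)p(T)=0$, where $q$ is the characteristic polynomial of $T$ on $\ran p(T)$. So if $t$ is the image of $T$ in the $*$-algebra $\bofh/\fofh$, then $1,t,t^2$ are linearly independent. Either $1,t,t^*$ are also independent, or $t^*=\alpha+\beta t$. In the latter event $\beta\neq0$, since $t$ is not a scalar, and so $1$, $t$ and $t^*t=\alpha t+\beta t^2$ are independent. Thus the image of $\cS$ has dimension at least three, and $\dim\cS_0\le1$.

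Let $r$ be the largest value of $\dim\cS x$ for $x \in \cH$. Linear independence survives small perturbations, so the vectors attaining this value form a non-empty open set. The kernel of a non-zero operator has empty interior, and $\dim\cS_0\le1$. We may therefore choose $x$ with $\dim\cS x=r$ which is separating for $\cS_0$.

Suppose that $F\in\cS$ and $Fx=0$. Pick $A_1,\dots,A_r\in\cS$ so that $A_1x,\dots,A_rx$ is a basis of $\cS x$. If $Fy\notin\cS x$ for some $y$, then for small $s\neq0$ the $r+1$ vectors
\[
A_1(x+sy),\ \dots,\ A_r(x+sy),\ \ s^{-1}F(x+sy)=Fy
\]
are independent, contrary to the definition of $r$. Hence $\ran F\subseteq\cS x$, so $F\in\cS_0$, and $F=0$ by the choice of $x$.
\end{pf}

It remains to complete a square, as in \cite[Lemma~5.6]{LMMR} but with no error term.

\begin{prop}\label{circle}
If $T\in\bofh$ has \CN\ or \CR, then $T=\lambda I+\mu X$, where $\lambda,\mu\in\bbC$, $\mu\neq0$, and $X$ is hermitian or unitary.
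\end{prop}

\begin{pf}
Apply Lemma~\ref{local}(b) to the separating vector supplied by Lemmas~\ref{local}(a) and~\ref{separating}. This gives a relation
\[
\alpha I+\beta T+\gamma T^*+\delta T^*T=0
\]
whose coefficients are not all zero. Adding to it its adjoint, after multiplying by $i$ if necessary, we obtain
\[
aI+bT+\ol b\,T^*+d\,T^*T=0
\]
with $a,d$ real and $(a,b,d)\neq(0,0,0)$.

If $d=0$, then $b\neq0$ and $X=i(bT+\frac a2I)$ is hermitian. Otherwise we may take $d=1$, and then
\[
(T+\ol bI)^*(T+\ol bI)=(|b|^2-a)I.
\]
So either $T$ is scalar and we take $X=0$, or $T+\ol bI=\mu X$ with $\mu>0$ and $X$ an isometry. By Lemma~\ref{local}(a), a non-zero vector in $\ker X^*$ would be an eigenvector of $X$. Its eigenvalue would be $0$, which is impossible for an isometry. Hence $X$ is unitary.
\end{pf}

\begin{rem}\label{unitary}
Let $U$ be unitary, let $P\neq0$ be a projection, and write $U=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ on $P\cH\oplus P^\perp\cH$. We call $A$ a \textbf{compression} of $U$. As in \cite[Remark~2.4]{LMMR}, we use the identities
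\begin{equation}\label{defect}
C^*C=I-A^*A,\qquad BB^*=I-AA^*.
\end{equation}
With $m(A)=\inf\{\|Ax\|:\|x\|=1\}$, they give $\|C\|^2=1-m(A)^2$ and $\|B\|^2=1-m(A^*)^2$. Therefore \emph{$U$ has \CN\ if and only if $m(A)=m(A^*)$ for every compression $A$ of $U$.} Note also that $|m(A)-m(A')|\le\|A-A'\|$ for any two operators on the same space.
\end{rem}

\section{The finite-dimensional setting}

\subsection{}
Matrices are algebraic, so only Case~1 of Lemma~\ref{separating} is involved here. No restriction on the size of the matrix is needed.

\begin{thm}\label{thmfinite}
For $n\geq1$ and $T\in\bbM_n(\bbC)$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $T$ has \CN;
\item[(b)] $T$ has \CR;
\item[(c)] $T=\lambda I+\mu X$ for some $\lambda,\mu\in\bbC$ and some hermitian or unitary matrix $X$.
\end{enumerate}
\end{thm}

\begin{pf}
By Proposition~\ref{circle}, each of (a) and (b) implies (c). For the converse, \ref{basic} leaves only the case of a unitary matrix, and we argue as in \cite[Proposition~3.3]{LMMR}. For a square matrix $A$, the matrices $A^*A$ and $AA^*$ are unitarily equivalent. By~\eqref{defect}, so are $C^*C$ and $BB^*$. Hence $B$ and $C$ have the same norm and the same rank.
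\end{pf}

\section{The infinite-dimensional setting -- \CN}

\subsection{}
From now on $\cH$ is infinite-dimensional. In view of Proposition~\ref{circle}, we need only decide which unitary operators have \CN. Each direction is checked directly with the criterion of Remark~\ref{unitary}.

\begin{prop}\label{half}
If $U$ is unitary and $\sigma_e(U)\subseteq\{z \in \bbT:\re z\ge0\}$, then $U$ has \CN.
\end{prop}

\begin{pf}
The continuous function $f(z)=\max(0,-\re z)$ vanishes on $\sigma_e(U)$. Thus $K=f(U)$ is compact, and $\re(U+K)\ge0$. Let $A$ and $K_0$ be the compressions of $U$ and $K$ to a non-zero subspace. For $s>0$ we have $\re(A+K_0+sI)\ge sI$, so $A_s=A+sI$ is a compact perturbation of an invertible operator.

By the Fredholm alternative, either $A_s$ is invertible, or both $A_s$ and $A_s^*$ have non-zero kernel. In the first case $m(A_s)=\|A_s^{-1}\|^{-1}=m(A_s^*)$, and in the second $m(A_s)=0=m(A_s^*)$. Letting $s\to0$ gives $m(A)=m(A^*)$.
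\end{pf}

For the other direction we follow \cite[Theorem~4.8]{LMMR} in aiming for a small multiple of the unilateral shift. An approximate copy is enough, and we can write one down. The formula for the isometry $V$ below is Naimark's dilation of a finite resolution of the identity, familiar from Mirman's theorem on numerical ranges contained in a triangle (see~\cite{CL}).

\begin{prop}\label{nothalf}
If $U$ is unitary and no closed half-circle of $\bbT$ contains $\sigma_e(U)$, then $U$ does not have \CN.
\end{prop}

\begin{pf}
Let $S$ be the unilateral shift on $\ell^2$, so that $m(S)=1$ and $m(S^*)=0$. With $\omega=e^{2\pi i/3}$, the positive operators $F_k=\frac13\bigl(I+\re(\omega^{-k}S)\bigr)$, $k=0,1,2$, satisfy
\[
\sum_kF_k=I,\qquad\sum_k\omega^kF_k=\tfrac12S.
\]
By hypothesis, $0$ is an interior point of the convex hull of $\sigma_e(U)$. So for some $\eps>0$ each of the three numbers $2\eps\omega^k$ is a convex combination $\sum_jp_{kj}\lambda_j$ of distinct points $\lambda_1,\dots,\lambda_n\in\sigma_e(U)$, zero weights being allowed. The positive operators $E_j=\sum_kp_{kj}F_k$ then satisfy
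\[
\sum_jE_j=I,\qquad\sum_j\lambda_jE_j=\eps S.
\]

Take disjoint open discs of radius at most $\eps/3$ centred at the $\lambda_j$. The corresponding spectral subspaces $\cH_j$ of $U$ are reducing, mutually orthogonal and infinite-dimensional. Choose isometries $V_j:\ell^2\to\cH$ with range in $\cH_j$, so that $\|V_j^*UV_j-\lambda_jI\|\le\eps/3$. Then $V=\sum_jV_jE_j^{1/2}$ is an isometry, and $A=V^*UV$ satisfies
\[
A-\eps S=\sum_jE_j^{1/2}\,(V_j^*UV_j-\lambda_jI)\,E_j^{1/2}.
\]
For unit vectors $x,y$, the Cauchy--Schwarz inequality gives $\sum_j\|E_j^{1/2}x\|\,\|E_j^{1/2}y\|\le1$. Hence $\|A-\eps S\|\le\eps/3$, and
\[
m(A^*)\le\eps/3<2\eps/3\le m(A).
\]
Since $A$ is unitarily equivalent to the compression of $U$ to $\ran V$, Remark~\ref{unitary} applies.
\end{pf}

Allowing any number of points $\lambda_j$ also covers the case $\sigma_e(U)=\{\pm1,\pm i\}$. There the triangle sought in the proof of \cite[Corollary~4.9]{LMMR}, with vertices in $\sigma_e(U)$ and with $0$ in its interior, does not exist.

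\begin{thm}\label{thmnorm}
An operator $T\in\bofh$ has \CN\ if and only if it has one of the following forms, with $\lambda,\mu\in\bbC$:
\begin{enumerate}
\item[(i)] $T=\lambda I+\mu L$, where $L$ is hermitian;
\item[(ii)] $T=\lambda I+\mu U$, where $\mu\neq0$, $U$ is unitary and $\sigma_e(U)\subseteq\{z\in\bbT:\re z\ge0\}$.
\end{enumerate}
\end{thm}

\begin{pf}
Both forms have \CN, by~\ref{basic} and Proposition~\ref{half}. Conversely, let $T$ have \CN\ and write $T=\lambda I+\mu X$ as in Proposition~\ref{circle}. If $X$ is hermitian, we have (i). If $X$ is unitary, then it has \CN, so $\sigma_e(X)$ lies in a closed half-circle by Proposition~\ref{nothalf}. Absorbing a rotation into $\mu$ gives (ii).
\end{pf}

\section{The infinite-dimensional setting -- \CR}

\subsection{}
The third theorem requires no further work.

\begin{thm}\label{thmrank}
If $T\in\bofh$ has \CR, then $T=\lambda I+\mu X$, where $\lambda,\mu\in\bbC$ and $X$ is either hermitian or a reductive unitary operator. In particular, $T$ is normal and its spectrum lies on a line or a circle.
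\end{thm}

\begin{pf}
Take $\lambda$, $\mu \neq 0$ and $X$ from Proposition~\ref{circle}. Then $X$ has \CR\ by~\ref{basic}, and so $X$ is reductive.
\end{pf}

\subsection{}
The proofs of the three theorems of~\cite{LMMR} are now complete, and we turn to the converse of the last one. It is shown in \cite[Propositions~5.11 and~5.13]{LMMR} that a unitary operator has \CR\ if its spectrum is not all of $\bbT$, or if it is diagonal. The second case rests on work of Wu and Takahashi~\cite{WT} on singular unitary dilations. The argument below is close in spirit to that work and to Carey's~\cite{Car}. It uses the \textbf{Birman--Krein theorem}~\cite{BK}: \emph{if the difference of two unitary operators is of trace class, then their absolutely continuous parts are unitarily equivalent.}

\begin{prop}
Every reductive unitary operator has \CR. Consequently, the converse of Theorem~\ref{thmrank} holds.
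\end{prop}

\begin{pf}
Let $U$ be a unitary operator without \CR. Interchanging $P$ and $P^\perp$ if necessary, we find a projection $P$ for which, in the notation of Remark~\ref{unitary}, $r=\rank C<\rank B$. In particular, $r$ is finite. Put $\cM=P\cH$. The subspace $\cN=\cM\cap U^*\cM=\ker C$ has codimension $r$ in $\cM$, whereas $U\cN=U\cM\cap\cM=\ker B^*$ has codimension greater than $r$ in $\cM$.

Let $\cE=U(\cM\ominus\cN)$, and let $\cE'$ be an $r$-dimensional subspace of $\cM\ominus U\cN$. Both have dimension $r$ and are orthogonal to $U\cN$. Choose a unitary $W$ which maps $\cE$ onto $\cE'$ and is the identity on $(\cE+\cE')^\perp$. Then $U'=WU$ differs from $U$ by a finite-rank operator, and
\[
U'\cM=U\cN\oplus\cE'\subsetneq\cM .
\]
For a unit vector $e\in\cM\ominus U'\cM$, the vectors $(U')^ne$, $n\in\mathbb Z$, are orthonormal. Thus $U'$ has the bilateral shift as a direct summand. This summand is absolutely continuous, so by the Birman--Krein theorem $U$ has one too. The bilateral shift has an invariant subspace which does not reduce it, and hence so does $U$.

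The second assertion now follows from~\ref{basic}.
\end{pf}

\end{document}
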